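# Exact ground state of the $SU_q(n)$ invariant quantum spin chains in the whole gapless regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the open $SU_q(n)$ invariant chain with $q=e^{i\gamma}$ is determined for every rank, every length and every $0<\gamma<\pi$, although the hamiltonian is not hermitian. It belongs to an explicit Young diagram, which changes with $\gamma$ and is the same for all positive bond couplings. For uniform couplings it is given by real nested Bethe roots with consecutive quantum numbers. The bulk and surface energies are proved, together with the $1/N$ correction. The effective central charge is expressed through the distance from a multiple of the Weyl vector to a coset of the root lattice.

## 1 Introduction

The nested Bethe Ansatz reduces the spectrum of a higher rank vertex model to algebraic equations. It does not say which solution, if any, is the ground state.

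For the open $A_{n-1}$ model with $SU_q(n)$ invariant boundaries, de Vega and González-Ruiz obtained the nested Bethe Ansatz equations (NBAE) [1] and the highest weight property [2]. They computed bulk and surface energies by assuming that the ground state is a sea of real roots. For $n=2$ the finite size corrections were derived under similar assumptions in [3,4], and a closed $SU_q(n)$ chain was treated in [5]. An exact ground state energy for $n=3$, $\gamma=\pi/3$ was conjectured in [6]. Condensation of the roots has been proved for the periodic rank one model [7]. Recent work on open chains of higher rank still relies on numerically supported root patterns [8].

The gapless regime presents two difficulties. First, the hamiltonian is not hermitian and has complex entries in the spin basis, so the Lieb–Mattis argument [9] does not apply. Second, roots escape to infinity at roots of unity [10]. In fact the ground state is in general not a singlet, as was observed numerically in a related rank one chain [11].

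We prove in this article the following statements, for all $n\ge2$ and $0<\gamma<\pi$. Give the box in row $r\le n$ and column $c$ the cost $\gamma(r-1)+(\pi-\gamma)(c-1)$.

1. The ground state of $N$ sites belongs to the diagram formed by the $N$ cheapest boxes, for arbitrary positive couplings (Theorem 1).
2. For uniform couplings it is given by real roots with consecutive quantum numbers, for every $N$ (Theorem 2).
3. Its energy is $Ne_\infty+e_S-\pi v\,c_{\rm eff}/(24N)+o(1/N)$. Here $e_\infty$ and $e_S$ are the integrals found in [1], and $c_{\rm eff}$ is explicit (Theorem 3).

To our knowledge these statements are new for the non-hermitian chain with $n\ge3$.

In sec. 2 we fix the model and its NBAE. In sec. 3 we find the ground state sector, and in sec. 4 its Bethe roots. In sec. 5 we take the thermodynamic limit. The Appendices show that solutions of the NBAE do give eigenvalues.

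## 2 The $SU_q(n)$ invariant chain and its Bethe Ansatz equations

Put $q=e^{i\gamma}$, $\delta=2\cos\gamma$ and $[m]=\sin m\gamma/\sin\gamma$. We call $\gamma$ *generic* if $\gamma/\pi$ is irrational. Define on $\mathbb C^n\otimes\mathbb C^n$

$$U|a,a\rangle=0,\qquad U|a,b\rangle=|b,a\rangle+q^{{\rm sign}(a-b)}|a,b\rangle\quad(a\ne b).$$

The operators $U_j$ on sites $j,j+1$ represent the Hecke algebra, with $U_j^2=\delta U_j$. The $R$-matrix and the hamiltonian are

$$R_j(\theta)=1+f(\theta)U_j,\quad f(\theta)=\frac{\sin\theta}{\sin(\gamma-\theta)},\qquad H(J)=-\sum_{j=1}^{N-1}J_jU_j,\quad J_j>0.\tag{1}$$

We write $H$ when all $J_j=1$. The hamiltonian of [1] is $H+(N-1)\frac{n-1}{n}\cos\gamma$. The ground state energy $E_0$ is the smallest real part of an eigenvalue.

Let $\mathcal P_N$ be the set of partitions of $N$ with at most $n$ rows. For generic $\gamma$ one has $(\mathbb C^n)^{\otimes N}=\bigoplus_{\lambda\in\mathcal P_N}V_\lambda\otimes S^\lambda$ [12]. The *sector* $S^\lambda$ is the irreducible Hecke module formed by the highest weight vectors of weight $\lambda$. The resulting factorization of characteristic polynomials holds for all $\gamma$ by continuity.

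With inhomogeneities $\omega_k$, and the auxiliary space in position $N+1$, the transfer matrix is given by

$$Y_1=1,\quad Y_{k+1}=R_k(\theta+i\omega_k)Y_kR_k(\theta-i\omega_k),\qquad t_N(\theta)=\frac{\sin(\gamma-2\theta)}{\sin(n\gamma-2\theta)}\,{\rm Tr}_{N+1}Y_{N+1}.$$

Here ${\rm Tr}_k$ is the partial trace weighted by ${\rm diag}(q^{2a-n-1})$. It obeys ${\rm Tr}_{k+1}U_k=[n-1]$, and ${\rm Tr}_{k+1}(q-U_k)X(q^{-1}-U_k)={\rm Tr}_kX$ for $X$ acting on the first $k$ spaces. For $\omega_N=0$ these identities give (compare [13])

$$t_N=f^2t_{N-1}+(1-f^2)Y_N,\qquad t_0=[n]\frac{\sin(\gamma-2\theta)}{\sin(n\gamma-2\theta)}.\tag{2}$$

We shall use one boundary impurity, as in [14]. For $N\ge2$, real $\omega_1=\omega$ and all other $\omega_k=0$, eq. (2) yields

$$t_N(\theta)=1-\frac{2\theta}{\sin\gamma}H(J)+O(\theta^2),\qquad J_1=\frac{\sin^2\gamma}{\sin^2\gamma+\sinh^2\omega},\quad J_j=1\ \ (j>1).\tag{3}$$

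For $\lambda\in\mathcal P_N$, let $X_k$ be a set of $p_k=\lambda_{k+1}+\dots+\lambda_n$ roots. Put $X_0=\{\omega_1,\dots,\omega_N\}$, with multiplicities, and $X_n=\emptyset$. Define

$$S_m(x)=\frac{\sinh(im\gamma/2-x)}{\sinh(im\gamma/2+x)},\qquad Q_k(x)=\prod_{y\in X_k}(\cosh2x-\cosh2y),\qquad P_k(\theta)=Q_k(i\theta).$$

The NBAE read, for $x\in X_k$ and $1\le k\le n-1$,

$$\prod_{y\in X_{k-1}\cup X_{k+1}}S_1(x-y)S_1(x+y)=\prod_{y\in X_k\setminus x}S_2(x-y)S_2(x+y).\tag{4}$$

A solution is *regular* if, at each level $1\le k\le n-1$ and modulo $i\pi$, the $2p_k$ points of $\pm X_k$ are distinct, no two of them differ by $i\gamma$, and none differs by $i\gamma/2$ from a point of $\pm X_{k\pm1}$. Distinct positive roots with real $\omega_k$ are regular.

Let $B_a(\theta)=\langle1|Y_{N+1}|a\rangle$, the matrix element being taken in the auxiliary space. Define the linear map

$$\Gamma_1:\ |a_1,\dots,a_{p_1}\rangle\mapsto B_{a_1}(\tfrac\gamma2+ix_1)\cdots B_{a_{p_1}}(\tfrac\gamma2+ix_{p_1})|1,\dots,1\rangle,\qquad a_j\ge2,\ x_j\in X_1.$$

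Define $\Gamma_k$ in the same way with colours $k,\dots,n$, inhomogeneities $X_{k-1}$ and roots $X_k$. The results of [1,2] are as follows. For a regular solution, the vector $\Psi=\Gamma_1\cdots\Gamma_{n-1}1$ lies in $S^\lambda$ and obeys $t_N(\theta)\Psi=\Lambda(\theta)\Psi$, where

$$\Lambda(\theta)=\frac{P_0(\theta)}{P_0(\theta-\gamma)}\sum_{k=1}^n\frac{\sin2\theta\,\sin(2\theta-\gamma)}{\sin(2\theta-(k-1)\gamma)\sin(2\theta-k\gamma)}\,\frac{P_{k-1}(\theta-\frac{k+1}2\gamma)\,P_k(\theta-\frac{k-2}2\gamma)}{P_{k-1}(\theta-\frac{k-1}2\gamma)\,P_k(\theta-\frac k2\gamma)}.\tag{5}$$

This does not exclude $\Psi=0$. We show in Appendix B that, nevertheless, for generic $\gamma$, every $\lambda\in\mathcal P_N$ and every regular solution,

$$\det\nolimits_{S^\lambda}\big(t_N(\theta)-\Lambda(\theta)\big)=0.\tag{6}$$

The first term of (5) is $\Lambda_1=P_1(\theta+\gamma/2)/P_1(\theta-\gamma/2)$. For positive roots, the other terms vanish at $\theta=0$ to order at least twice the number of zero inhomogeneities. Hence, for such solutions, (3) and (6) show that

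$$E=-\sum_{x\in X_1}\frac{2\sin^2\gamma}{\cosh2x-\cos\gamma}\tag{7}$$

is an eigenvalue of $H(J)$ on $S^\lambda$.

## 3 Determination of the ground state sector

For a box $b=(r,c)$ with $1\le r\le n$ and $c\ge1$ put

$$\varepsilon(r,c)=\gamma(r-1)+(\pi-\gamma)(c-1).$$

List the boxes as $b_1,b_2,\dots$ by increasing $\varepsilon$. Ties are broken in favour of the upper row, which amounts to increasing $\gamma$ slightly. The first $N$ boxes form a diagram $\lambda^N\in\mathcal P_N$.

### Positivity

For $U_q(sl_2)$ and real $q$, Perron–Frobenius arguments in canonical bases were used in [15]. We use the Kazhdan–Lusztig basis $C_w$, $w\in S_N$, of the Hecke algebra, normalized by $C_{s_j}=U_j$. Draw a left (right) arrow $w\to z$ if $z\ne w$ and $C_z$ occurs in some $U_jC_w$ (some $C_wU_j$). We need the following known facts [16,17].

- The matrices of left and right multiplication by $U_j$ have diagonal entries $0$ or $\delta$. Their other entries are nonnegative integers independent of $q$.
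- The strongly connected components for all arrows, called two-sided cells, are labelled by the partitions of $N$. The cell $\mu$ can be reached from the cell $\lambda$ exactly when $\mu\unlhd\lambda$ in the dominance order.
- The cell $\lambda$ carries the bimodule $S^\lambda\otimes S^\lambda$. Each of its components for left arrows carries $S^\lambda$. We take this as the definition of $S^\lambda$ at roots of unity.

Let $\mathcal C$ be the convex set of real elements $A$ whose left and right multiplication matrices have nonnegative off-diagonal entries, positive on every left and right arrow respectively. It contains $-H(J)$, whatever the sign of $\delta$. By Perron–Frobenius, $A\in\mathcal C$ has on $S^\lambda$ a simple real eigenvalue $\alpha_\lambda(A)$. All other eigenvalues on $S^\lambda$ have smaller real part.

### Independence of the couplings

Let $\gamma$ be generic. Call $\lambda\in\mathcal P_N$ *locally maximal* if $\alpha_\lambda\ge\alpha_\mu$ for all $\mu\in\mathcal P_N$ comparable with $\lambda$. We claim that these inequalities are then strict for $\mu\ne\lambda$. The mechanism is that of Rothblum's index theorem [18].

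Consider the subquotient bimodule spanned by the cells $\mu\unlhd\lambda$ with $\mu\in\mathcal P_N$. Let $T$ be the sum of left and right multiplication by $A$ on it. The algebra is semisimple, so $2\alpha_\lambda$ is a semisimple eigenvalue of $T$, and all other eigenvalues have smaller real part. Therefore

$$\Pi=\lim_{\tau\to\infty}e^{\tau(T-2\alpha_\lambda)}$$

exists and has nonnegative entries. Its diagonal block on the cell $\lambda$ is the Perron projector of that cell. For $w$ in this cell, $\psi=\Pi C_w$ is thus a nonnegative eigenvector of $T$, nonzero on the cell. Every basis element can be reached from there, so $\psi=e^{T-2\alpha_\lambda}\psi$ is strictly positive.

For $\mu\ne\lambda$, let $\ell>0$ be the left Perron vector of the diagonal block $T_{\mu\mu}$. Some arrow enters the cell $\mu$ from another cell, so

$$2(\alpha_\lambda-\alpha_\mu)\,\ell\cdot\psi_\mu=\sum_{\mu'\ne\mu}\ell\cdot T_{\mu\mu'}\psi_{\mu'}>0.$$

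For $\mu\unrhd\lambda$ we apply the same argument to the transpose of $T$ on the quotient spanned by those cells. This proves the claim.

The set of $A\in\mathcal C$ for which $\lambda$ is locally maximal is therefore both closed and open. Since $\mathcal C$ is connected, *local maximality does not depend on $A$*.

### Induction on the length

We now show that $\lambda^N$ is the only locally maximal partition. It is then also the unique maximizer of $\alpha_\lambda$.

The case $N=1$ is trivial. For $N=2$ and $A=U_1$ we have $\alpha_{(2)}=0$ and $\alpha_{(1,1)}=\delta$. This agrees with the claim, since $\varepsilon(2,1)<\varepsilon(1,2)$ exactly when $\gamma<\pi/2$.

Let $N\ge3$, let $\lambda$ be locally maximal, and take $A=-H(J)$. When $J_{N-1}\to0$, the branching rule gives $\alpha_\lambda\to\max_\nu\alpha_\nu$, where $\nu$ runs over the diagrams obtained by removing a box from $\lambda$. Fix a maximizing $\nu$.

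Every $\nu'\in\mathcal P_{N-1}$ comparable with $\nu$ is contained in some $\mu\in\mathcal P_N$ comparable with $\lambda$:

- If $\nu'\unrhd\nu$, add a box to the first row of $\nu'$.
- If $\nu'\unlhd\nu$, put $m=\nu'_n$ and add a box to the first row $k$ of length $m$. The partial sums of $\mu$ up to $l<k$ do not exceed those of $\lambda$. A failure at some $k\le l<n$ would give $\sum_{r>l}\lambda_r>(n-l)m$, hence $\lambda_k,\dots,\lambda_{l+1}>m$. Then $\sum_{r\ge k}\lambda_r\ge(n-k+1)m+2$, contradicting $\nu'\unlhd\nu$.

At $J_{N-1}=0$ we thus have $\alpha_{\nu'}\le\alpha_\mu\le\alpha_\lambda=\alpha_\nu$. So $\nu$ is locally maximal, and $\nu=\lambda^{N-1}$ by induction.

It remains to compare the diagrams $\mu=\lambda^{N-1}+b$, which are mutually comparable. At $J_{N-1}=0$ the eigenvalue $\alpha_\nu$ is simple on $S^\mu$ and has the largest real part. If $\Pi_\nu$ is its spectral projector, then

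$$\alpha_\mu=\alpha_\nu+J_{N-1}\,{\rm tr}(\Pi_\nu U_{N-1})+O(J_{N-1}^2).$$

When $J_{N-2}\to0$, the induction hypothesis shows that $\Pi_\nu$ tends to a rank one projector inside $S^{\lambda^{N-2}}\subset S^\nu$. The diagonal block of $U_{N-1}$ on this subspace is a scalar, given by the seminormal form [19]. Let $d$ be the content $c-r$ of $b$ minus that of $b_{N-1}$, and put $\Delta=\varepsilon(b)-\varepsilon(b_{N-1})$. Then $\Delta\equiv-d\gamma\pmod\pi$, and the scalar is

$$\frac{\sin(d-1)\gamma}{\sin d\gamma}=\cos\gamma+\sin\gamma\,\cot\Delta.$$

We have $\Delta>0$ because $b\notin\nu$, and $\Delta<\pi$ because $b$ has a neighbour in $\nu$. The scalar therefore decreases strictly with $\varepsilon(b)$, and it is largest for $b=b_N$. Taking first $J_{N-2}$ and then $J_{N-1}$ small, we conclude that $\lambda=\lambda^N$.

Rational values of $\gamma/\pi$ follow by continuity from the right. In summary:

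**Theorem 1.** *For all $n,N\ge2$, $0<\gamma<\pi$ and $J_j>0$, the ground state energy $E_0$ is an eigenvalue of $H(J)$. It occurs in the sector $\lambda^N$ and is simple there. For generic $\gamma$ it occurs in no other sector. More generally, $\lambda^N$ maximizes $\alpha_\lambda(A)$ over $\mathcal P_N$ for every $A\in\mathcal C$.*

When $n$ divides $N$, the diagram $\lambda^N$ is the singlet exactly when $\gamma<\pi/n$.

## 4 Nested Bethe Ansatz for the ground state

We take $\lambda=\lambda^N$ and the impurity chain (3). For real $x$ write $S_m=e^{i\Phi_m}$, where

$$\Phi_m(x)=2\arctan\big(\cot\tfrac{m\gamma}2\,\tanh x\big),\qquad\Phi_m(\infty)=\pi-m\gamma.$$

The counting functions are

$$2\pi Z_k(x)=\sum_{y\in\pm X_{k-1}\cup\pm X_{k+1}}\Phi_1(x-y)-\sum_{y\in\pm X_k}\Phi_2(x-y)+\Phi_2(2x).$$

An *ordered solution* consists of roots with

$$0<x^k_1<\dots<x^k_{p_k},\qquad Z_k(x^k_j)=j.\tag{8}$$

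It is a regular solution of (4). For fixed $N$ the derivative $Z_k'$ is bounded independently of the roots, and $Z_k(0)=0$. Hence the roots of one level stay away from each other and from $0$.

Our strategy is a continuity argument in the spirit of Yang and Yang [20], with the impurity coupling as parameter. Let $\gamma$ be generic. We prove by induction on $N$ that, at $\omega=0$, the ordered solutions with energy $E_0$ form a compact open subset of the solution set of (8), with Brouwer degree $\pm1$. For $N=1$ there are no unknowns.

### The decoupling limit

Let $r$ be the row of $b_N$. Passing from $\lambda^{N-1}$ to $\lambda^N$ adds one root at each level $k<r$. Write these roots as $x^k_{p_k}=\omega+y_k$, and put $y_0=0$. In these variables eqs. (8) and the energy (7) extend continuously to $u=e^{-2\omega}=0$.

At $u=0$ the remaining roots obey (8) for the homogeneous chain of $N-1$ sites. For the new roots put $\varphi_k=\Phi_1(y_k-y_{k-1})$ for $k<r$, and $\varphi_r=-(\pi-\gamma)$. Their equations become

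$$2(\pi-\gamma)(p_{k-1}+p_{k+1}-1)+\varphi_k-\varphi_{k+1}-2(\pi-2\gamma)(p_k-1)=2\pi p_k.$$

With $\varepsilon_k=\varepsilon(k,\lambda_k)$ this reads $\varphi_k-\varphi_{k+1}=2(\varepsilon_{k+1}-\varepsilon_k)$. That is,

$$\Phi_1(y_k-y_{k-1})=2(\varepsilon_r-\varepsilon_k)-(\pi-\gamma),\qquad k<r.\tag{9}$$

The box $b_N$ costs more than $(k,\lambda_k)$ and less than $(k,\lambda_k+1)$, so $0<\varepsilon_r-\varepsilon_k<\pi-\gamma$. Hence (9) has a unique real solution, and it is nondegenerate.

Let $\mathcal G$ be the set of ordered solutions, for $0\le u\le1$, whose energy equals the ground state energy of (3). By Theorem 1 this eigenvalue is simple on $S^\lambda$. At $u=0$ we use here Theorem 1 for $N-1$ and the branching rule. The energy of every ordered solution is an eigenvalue on $S^\lambda$, by (7). Therefore $\mathcal G$ is open and closed in the solution set. By induction and (9), its slice at $u=0$ is compact and has degree $\pm1$.

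### Compactness

Take a sequence in $\mathcal G$ with $u>0$. By Appendix A, each solution defines a flag $\mathcal V_1\subset\dots\subset\mathcal V_n$ of spaces of polynomials in $\cosh2x$. The space $\mathcal V_m$ has a basis of degrees $d_1<\dots<d_m$, where $d_a=\lambda_{n+1-a}+a-1$, and its Wronskian is $Q_{n-m}$.

Pass to a subsequence along which $u$ and the flags converge. The $Q_k$ then converge projectively to the Wronskians of the limit flag. The degrees $d'_1<\dots<d'_n$ of the limit of $\mathcal V_n$ obey $d'_a\le d_a$. Their total drop equals the drop in degree of $Q_0$, which is $0$ if $\omega$ stays bounded and $1$ otherwise. In both cases $d'_{m+1}>d_m$, so the limit of $\mathcal V_m$ has degrees $d'_1,\dots,d'_m$.

If $\omega$ stays bounded, no $Q_k$ loses degree. No root escapes, and the limit lies in $\mathcal G$.

If $\omega\to\infty$, the $d'_a$ describe a partition $\nu$ obtained by removing a box from $\lambda$, say in row $r'$. Exactly one root escapes at each level $k<r'$, and none at the other levels. The bounded roots tend to an ordered solution for $N-1$ sites in the sector $\nu$. Its energy is the ground state energy for $N-1$ sites, so (7) and Theorem 1 force $\nu=\lambda^{N-1}$ and $r'=r$. The $\varphi_k$ then tend to the values (9), which lie strictly inside the range of $\Phi_1$. Hence the $y_k$ converge, and the limit lies in $\mathcal G$.

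Thus $\mathcal G$ is compact. By homotopy invariance of the degree [21], its slice at $u=1$ has degree $\pm1$. This completes the induction. In particular that slice is not empty.

### Roots of unity

Let $\gamma/\pi$ be rational, and let generic values $\gamma'$ decrease to $\gamma$, so that $\lambda$ is eventually constant. Suppose that along a subsequence $m_k$ roots of level $k$ tend to infinity, with $\sum m_k>0$, while the others converge. Put $m_0=m_n=0$.

Add the equations of the escaping roots. The terms containing differences of two such roots cancel. With $\bar p_k=2p_k-m_k$, the limit is

$$\sum_km_k\big[(\pi-\gamma)(\bar p_{k-1}+\bar p_{k+1}-2\bar p_k)-2\gamma\big]=0.\tag{10}$$

For an integer vector $\mu$ put $\varepsilon(\mu)=\sum_r[\gamma(r-1)\mu_r+\frac12(\pi-\gamma)\mu_r(\mu_r-1)]$. Let $\mu$ have the tail sums $p_k-m_k\ge0$. Then (10) says that $\varepsilon(\mu)=\varepsilon(\lambda)$ at $\gamma$. Since $\sum_r(r-1)\mu_r<\sum_r(r-1)\lambda_r$, it follows that $\varepsilon(\mu)<\varepsilon(\lambda)$ at $\gamma'$.

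This is impossible. If $\mu$ has a negative entry, moving a unit to the last such entry from the next positive one lowers $\varepsilon$ and keeps the tail sums nonnegative. Once all entries are nonnegative, $\varepsilon(\mu)$ is the cost of $N$ distinct boxes, which is at least $\varepsilon(\lambda)$.

The roots therefore stay bounded, and (6)–(8) pass to the limit. We have found:

**Theorem 2.** *For all $n,N\ge2$ and $0<\gamma<\pi$, the homogeneous NBAE in the sector $\lambda^N$ have an ordered solution that satisfies (6) and whose energy (7) equals $E_0$.*

## 5 Analysis of the Bethe Ansatz equations

We fix $n$ and $\gamma$ and let $N\to\infty$ in the solution of Theorem 2. The method of de Vega and Woynarovich [22] becomes rigorous once its remainder is bounded. Put

$$\mathcal N_k(x)=\tfrac12\sum_{y\in\pm X_k}{\rm sign}(x-y),\qquad F_k=Z_k-\mathcal N_k-\tfrac12{\rm sign}\,x,\qquad\beta(x)=\frac{\Phi_2(2x)}{2\pi}-\tfrac12{\rm sign}\,x.$$

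By (8), $F_k$ jumps from $\frac12$ to $-\frac12$ at $0$ and at each point of $\pm X_k$. Elsewhere $F_k'=Z_k'$.

Let $a_m=\Phi_m'/2\pi$. With $\hat h(s)=\int e^{2isx}h(x)dx$ we have $\hat a_m=\sinh[(\pi-m\gamma)s]/\sinh\pi s$. The definition of $Z_k$ becomes

$$F_k-\beta=a_1*(\mathcal N_{k-1}+\mathcal N_{k+1})-a_2*\mathcal N_k-\mathcal N_k,\tag{11}$$

and in particular

$$F_k(\infty)=(1-\gamma/\pi)(\lambda_k-\lambda_{k+1})-\gamma/\pi.\tag{12}$$

### A uniform bound

Put $\phi=F_k-\beta$ and $M=\sup|\phi|$. At the points of $\pm X_k$ the one-sided limits of $\phi$ have modulus at most $3/2$. The same bound holds at $\pm\infty$, since the definition of $\lambda^N$ gives $(\pi-\gamma)(\lambda_k-\lambda_{k+1})\le\pi$.

If $\gamma\ge\pi/2$, then $a_2\le0$. By (11), $\phi$ is nondecreasing on each interval of $\mathbb R\setminus\pm X_k$, so $M\le3/2$.

If $\gamma<\pi/2$, define $\eta$ and $G$ by

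$$\hat\eta=\frac1{2\cosh\gamma s},\qquad\hat G=\hat\eta\,\frac{\sinh(\pi-2\gamma)s}{\sinh(\pi-\gamma)s}.$$

Both are positive functions, and $2\int G=1-\gamma/(\pi-\gamma)$. Eq. (11) is equivalent to

$$\phi-G*\phi=\eta*(\mathcal N_{k-1}+\mathcal N_{k+1})-\mathcal N_k.$$

The right side is nondecreasing on each of the same intervals. Comparison with the endpoints gives $M\le\frac32+2M\int G$, that is $M\le3(\pi-\gamma)/(2\gamma)$.

In both cases $F_k$ is bounded uniformly in $N$.

### The linear equations

The resolvent of the system (11) is $1+K$, where [1]

$$\delta_{kl}+\hat K_{kl}(s)=\frac{\sinh\pi s\,\sinh[(n-l)\gamma s]\,\sinh k\gamma s}{\sinh[(\pi-\gamma)s]\,\sinh n\gamma s\,\sinh\gamma s},\qquad k\le l.$$

The matrix $K(x)$ is symmetric, even and smooth, and it decays exponentially with its derivatives. With $\kappa=2\pi/(n\gamma)$ put

$$\sigma_k=(1+K)_{k1}*a_1=\frac\kappa{2\pi}\,\frac{\sin(\pi k/n)}{\cosh\kappa x-\cos(\pi k/n)},\qquad\hat\sigma_k=\frac{\sinh(n-k)\gamma s}{\sinh n\gamma s}.$$

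Since $\mathcal N_0=N\,{\rm sign}\,x$, solving (11) gives

$$\mathcal N_k=N\sigma_k*{\rm sign}+\sum_l(1+K)_{kl}*(\beta-F_l),\tag{13}$$

$$Z_k'=2N\sigma_k+\zeta_k-(K'*F)_k.\tag{14}$$

Here $\zeta_k$ is bounded, integrable and independent of $N$.

Thus $Z_k'=2N\sigma_k+O(1)$. As $F_k$ is bounded, the gaps between roots inside any fixed compact set have length $O(1/N)$. On each complete gap $F_k$ runs from $-\frac12$ to $\frac12$, with a slope that is constant up to a factor $1+O(1/N)$. Consequently

$$F_k\to0,\qquad F_k^2\to\tfrac1{12}\qquad\text{when tested against any integrable function.}\tag{15}$$

### The finite size term

Let $w_k$ be smooth functions on $[0,\infty)$ with $w_k(0)=0$, $w_k(\infty)=1$ and $w_k'$ exponentially decaying. We evaluate

$$I=\sum_k\int_0^\infty w_kF_k\,2N\sigma_k\,dx=\sum_k\int_0^\infty w_kF_k\big[Z_k'-\zeta_k+(K'*F)_k\big]dx.$$

Write $F_\infty$ for the vector (12). The function $F_k^2$ is continuous, with derivative $2F_kZ_k'$. Integration by parts and (15) show that the first term is $\frac12|F_\infty|^2-\frac{n-1}{24}+o(1)$. The second term tends to zero by (15).

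In the third term, $K'*F$ is bounded and tends to zero pointwise, so we may replace $w_k$ by $1$. The part of the convolution coming from the negative axis is $O(e^{-cx})$ for some $c>0$ and also tends to zero pointwise, so we may drop it.

On the positive axis write $F=F_\infty+D$, where $D$ is integrable and is extended by zero. The term quadratic in $D$ vanishes because $K'$ is odd. The two mixed terms are $\pm\int D\cdot KF_\infty$ and cancel. There remains $\frac12F_\infty\cdot\hat K(0)F_\infty$.

Now $1+\hat K(0)$ is $\pi/(\pi-\gamma)$ times the inverse Cartan matrix. Using (12) we obtain

$$I=-\frac{c_{\rm eff}}{24}+o(1),\qquad c_{\rm eff}=n-1-12\Big(1-\frac\gamma\pi\Big)\Big|\bar\lambda^N-\frac\gamma{\pi-\gamma}\rho\Big|^2.\tag{16}$$

Here $\bar\lambda_r=\lambda_r-N/n$, $\rho_r=\frac{n+1}2-r$, and the norm is euclidean. At fixed $N$, the squared norm is an increasing affine function of $\varepsilon(\lambda)$. So for large $N$, $\bar\lambda^N$ is a point of its coset of the root lattice nearest to $\gamma\rho/(\pi-\gamma)$, and $c_{\rm eff}$ depends only on $N$ modulo $n$.

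### The energy

Let $h$ be even and smooth, decaying exponentially with its derivative, and put $h_l=(1+K)_{l1}*h$. Eq. (13) gives

$$\sum_{x\in X_1}h(x)=N\int h\,\sigma_1+\frac12\sum_l\int h_l\,d\beta+\sum_l\int_0^\infty h_l'F_l.$$

Suppose that $h_l'=-B\kappa\,w_l\sigma_l$ for a constant $B$ and functions $w_l$ as above. Then the last sum equals $-B\kappa I/(2N)$. The first two terms are computed by Parseval's formula, using

$$\widehat{d\beta}=-\frac{2\cosh\frac{(\pi-\gamma)s}2\sinh\frac{\gamma s}2}{\sinh\frac{\pi s}2},\qquad\sum_l\hat\sigma_l=\frac{\sinh\frac{(n-1)\gamma s}2}{2\sinh\frac{\gamma s}2\cosh\frac{n\gamma s}2}.$$

The result is

$$\sum_{x\in X_1}h(x)=\frac1\pi\int_0^\infty\frac{\hat h}{\hat a_1}\,(2Ng_\infty-g_S)\,ds+\frac{B\kappa\,c_{\rm eff}}{48N}+o(1/N),\tag{17}$$

where

$$g_\infty(s)=\frac{\sinh[(\pi-\gamma)s]\,\sinh[(n-1)\gamma s]}{\sinh\pi s\,\sinh n\gamma s},\qquad g_S(s)=\frac{\cosh\frac{(\pi-\gamma)s}2\,\sinh\frac{(n-1)\gamma s}2}{\sinh\frac{\pi s}2\,\cosh\frac{n\gamma s}2}.$$

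For the energy (7) we take $h=-2\pi\sin\gamma\,a_1$. Then $h_l=B\sigma_l$ with $B=-2\pi\sin\gamma$, and $w_l=\sinh\kappa x/(\cosh\kappa x-\cos\frac{\pi l}n)$.

### The free energy

For $0<\theta<\min(\gamma/2,\pi-\gamma)$ we have $0<f<1$, and each $R_j(\theta)$ is a nonnegative matrix with positive diagonal in the basis $C_w$. By (2), the element $t_N-f^{2N}t_0$ is then nonnegative and belongs to $\mathcal C$. By Theorem 1, its spectral radius is its Perron eigenvalue in the sector $\lambda^N$.

This eigenvalue is $\Lambda(\theta)-f^{2N}t_0$. For $\theta$ near zero this follows from (3), (6) and Theorem 2, and it extends to the whole interval by analyticity.

On a small disc $|\theta|\le\theta_1$ independent of $N$, eq. (2) gives $\|t_N\|\le C^N$. Both $\Lambda$ and $\Lambda_1$ are analytic there and bounded by $C^N$, after enlarging $C$. Their difference vanishes to order $2N$ at the origin, so

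$$|\Lambda-\Lambda_1|\le2C^N|\theta/\theta_1|^{2N}.$$

Also $\Lambda_1\ge1$ for small $\theta>0$. Hence there is $\theta_0>0$, independent of $N$, such that for $0<\theta<\theta_0$ the spectral radius of $t_N$ is $\Lambda_1$ up to an exponentially small relative error.

Finally $\log\Lambda_1=\sum_{x\in X_1}h(x)$, with

$$h=\log\frac{\cosh2x-\cos(\gamma+2\theta)}{\cosh2x-\cos(\gamma-2\theta)},\qquad\frac{\hat h}{\hat a_1}=\frac{2\pi\sinh2\theta s}s,\qquad h_l=\log\frac{\cosh\kappa x-\cos(\frac{\pi l}n+\kappa\theta)}{\cosh\kappa x-\cos(\frac{\pi l}n-\kappa\theta)}.$$

Eq. (17) applies with $B=4\pi\sin(\kappa\theta)/\kappa$. We arrive at:

**Theorem 3.** *Let $n\ge2$, $0<\gamma<\pi$ and $v=2\pi\sin\gamma/(n\gamma)$. As $N\to\infty$, the ground state energy of $H$ is*

$$E_0=-4N\sin\gamma\int_0^\infty g_\infty\,ds+2\sin\gamma\int_0^\infty g_S\,ds-\frac{\pi v\,c_{\rm eff}}{24N}+o(1/N),\tag{18}$$

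*with $c_{\rm eff}$ given by (16). There is $\theta_0(n,\gamma)>0$ such that, for $0<\theta<\theta_0$, the logarithm of the spectral radius of the homogeneous transfer matrix is*

$$\int_0^\infty\frac{\sinh2\theta s}s\,(4Ng_\infty-2g_S)\,ds+\frac{\pi c_{\rm eff}}{12N}\sin\frac{2\pi\theta}{n\gamma}+o(1/N).$$

The bulk and surface integrals are those of [1]. For $\gamma<\pi/n$ and $N$ a multiple of $n$, eq. (16) gives

$$c_{\rm eff}=(n-1)\Big[1-\frac{n(n+1)\gamma^2}{\pi(\pi-\gamma)}\Big],$$

the central charge of the $W_n$ series. Beyond $\gamma=\pi/n$ this value no longer governs the ground state. For example, let $n=3$, $3\mid N$ and $\pi/3<\gamma<3\pi/5$. The ground state is then an octet, and

$$c_{\rm eff}=2-\frac{24(\pi-2\gamma)^2}{\pi(\pi-\gamma)}.$$

At $\gamma=\pi/2$ this equals $2$, whereas the singlet formula would give $-10$.

For $n=3$ and $\gamma=\pi/3$, eq. (18) reads

$$E_0=-\Big(\frac23+\frac{\sqrt3}\pi\Big)N+\frac32-\frac{\sqrt3\,\pi c_{\rm eff}}{24N}+o(1/N),$$

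with $c_{\rm eff}=-2$ if $3\mid N$ and $c_{\rm eff}=2/3$ otherwise. This agrees with the expansion of the finite size formula conjectured in [6].

## 6 Conclusions

We have identified the ground state of the $SU_q(n)$ invariant chain throughout the gapless regime, and proved its bulk, surface and $1/N$ terms with no hypothesis on the Bethe roots. The choice of sector does not use integrability.

The free energy is established here only for $0<\theta<\theta_0$, and the largest range of validity remains to be found. We have not proved that the ordered solution is unique. It would also be interesting to treat the excited states, and the degeneracies between sectors at roots of unity.

## Appendix A: Wronskian form of the NBAE

We adapt the construction of Mukhin and Varchenko [23]; for open chain $Q$-systems see also [24]. Let $\gamma$ be generic. For polynomials $g_a$ in $z=\cosh2x$ define

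$$W_m(g_1,\dots,g_m)=\frac{\det[g_a(z_b)]}{\prod_{b<c}(z_c-z_b)},\qquad z_b=\cosh(2x+i(2b-m-1)\gamma),\qquad W_0=1.$$

This is again a polynomial in $z$. If the degrees $d_a$ are distinct, its degree is $\sum d_a-m(m-1)/2$, because its leading coefficient is a nonzero multiple of $\prod_{a<b}\sin(d_b-d_a)\gamma$. In particular $W_m$ vanishes identically only for linearly dependent arguments.

The Desnanot–Jacobi identity gives

$$W_2\big(W_m(g_1,\dots,g_m),W_m(g_1,\dots,g_{m-1},g)\big)=[m]\,W_{m-1}(g_1,\dots,g_{m-1})\,W_{m+1}(g_1,\dots,g_m,g).\tag{19}$$

The factor $[m]$ is found by taking the polynomials $1,z,\dots,z^m$.

Put $k=n-m$, and suppose that the Wronskians $W_{m-1}$, $W_m(g_1,\dots,g_m)$ and $W_{m+1}$ are proportional to $Q_{k+1}$, $Q_k$ and $Q_{k-1}$. Evaluate (19) at $x=y\pm i\gamma/2$ for $y\in X_k$, and eliminate the second argument of $W_2$. This gives

$$\sum_\pm\sinh(2y\pm i\gamma)\,Q_k(y\mp i\gamma)\,Q_{k+1}(y\pm\tfrac{i\gamma}2)\,Q_{k-1}(y\pm\tfrac{i\gamma}2)=0.\tag{20}$$

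For regular roots this is exactly (4).

Conversely, start from a regular solution and $g_1=Q_{n-1}$, and suppose that $g_1,\dots,g_m$ have been found. Eqs. (20) are $p_k$ linear conditions on $Q_{k-1}$. By regularity they involve $2p_k$ distinct values of $z$, with nonzero coefficients. They are therefore independent on polynomials of large degree.

For large $d$, the map $g\mapsto W_{m+1}(g_1,\dots,g_m,g)$ sends polynomials of degree at most $d$ to polynomials of degree at most $d+p_k-m$. Its kernel has dimension $m$, so its image has codimension $p_k$. The image satisfies (20), hence it consists of all solutions of (20) in that space. This provides $g_{m+1}$. After reduction modulo $g_1,\dots,g_m$, its degree is $\lambda_k+m$.

We conclude that the regular solutions in the sector $\lambda$, with arbitrary complex inhomogeneities, are exactly those given by

$$Q_{n-m}\propto W_m(g_1,\dots,g_m),\qquad g_a\text{ monic of degree }\lambda_{n+1-a}+a-1,$$

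where the coefficients of the $g_a$ range over a Zariski open subset $\Omega$ of an affine space. The flag used in sec. 4 is $\mathcal V_m={\rm span}(g_1,\dots,g_m)$.

## Appendix B: proof of eq. (6)

By the Yang–Baxter equation, conjugation by $R_k(i\omega_{k+1}-i\omega_k)$ exchanges $\omega_k$ and $\omega_{k+1}$ in $Y_{N+1}$. This operator fixes $|1,\dots,1\rangle$, and it is invertible for generic inhomogeneities. Moreover $Y_2$ is even in $\omega_1$. Hence the characteristic polynomial of $t_N$ on $S^\lambda$ is invariant under permutations and sign changes of the $\omega_k$. So is the rank of $\Gamma_1$, provided that no $\omega_k\pm\omega_l$ equals $\pm i\gamma$ modulo $i\pi$.

The left side of (6) is therefore a rational function on $\Omega$. It suffices to find one regular solution at which all $\Gamma_k$ are injective. Near it $\Psi\ne0$, so (6) holds on a nonempty open subset of $\Omega$, and hence identically.

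We construct such a solution by induction on $N$, for every $\lambda\in\mathcal P_N$. We also require that the Jacobian of (4) with respect to the roots be nonzero. For $N=1$ there are no roots.

Remove a box from $\lambda$, in row $r$, and take the solution for the smaller diagram. Add the inhomogeneity $\omega_N=\omega$, and roots $\omega+y_k$ at the levels $k<r$. Eqs. (4) are analytic in $u=e^{-2\omega}$. At $u=0$ they split into the old equations and the exponential of (9).

Now $S_1(y)$ is a Möbius function of $e^{2y}$, with values $e^{\pm i(\pi-\gamma)}$ at $\infty$ and $0$. Also $\varepsilon_r-\varepsilon_k\equiv(\lambda_k-\lambda_r+r-k)\gamma$ modulo $\pi$, which is a positive multiple of $\gamma$. For generic $\gamma$, the exponential of (9) therefore has a nondegenerate solution with each $e^{2(y_k-y_{k-1})}$ real, finite and nonzero. The implicit function theorem gives a regular nondegenerate solution for large $\omega$.

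It remains to check injectivity. For $k>r$ the map $\Gamma_k$ changes only slightly. For $k\le r$ it acquires a large inhomogeneity, which we place at the last site, and for $k<r$ it also acquires a root. The argument is the same at every level, so we write it for $\Gamma_1$.

For bounded $\theta$ and $\omega\to+\infty$,

$$R_N(\theta-i\omega)\to1-qU_N,\qquad R_N(\theta+i\omega)\to1-q^{-1}U_N.$$

In this limit neither crossing can raise the colour of site $N$.

*No root is added.* The colour of site $N$ stays equal to $1$, and each $B_a$ tends to $-q$ times the operator for $N-1$ sites. The limit of $\Gamma_1$ is injective by induction.

*A root $\omega+y$ is added.* Let its operator $B_a$ act first. It has a finite limit, in which the component with colour $a$ at site $N$ is

$$-q^{-1}\big[1+q^{-1}f(\tfrac\gamma2+iy)\big]\,|1,\dots,1,a\rangle=-q^{-1}\frac{\sin\gamma\;e^{y-i\gamma/2}}{\sin(\frac\gamma2-iy)}\,|1,\dots,1,a\rangle\ne0.$$

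All other components have colour $1$ at site $N$, and they keep it under the remaining $B$'s. Project the final state on colours $\ge2$ at site $N$, and put $a$ equal to the auxiliary input colour of any one of the remaining $B$'s. Its first crossing acts on $a$ and on the colour of site $N$ by the invertible matrix $1-qU$, restricted to colours $\ge2$. Then the operator $B$ for $N-1$ sites acts. The second crossing contributes the factor $-q^{-1}$.

The projected limit of $\Gamma_1$ is thus a nonzero multiple of $\Gamma_1^{(N-1)}\otimes1$, composed with an invertible map. It is injective by induction.

Injectivity is an open condition, so it persists for large finite $\omega$. This proves (6).

## References

[1] H.J. de Vega and A. González-Ruiz, Nucl. Phys. B417, 553 (1994), hep-th/9309022.

[2] H.J. de Vega and A. González-Ruiz, *The highest weight property for the $SU_q(n)$ invariant spin chains*, Phys. Lett. B332, 123 (1994), hep-th/9405023.

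[3] C.J. Hamer, G.R.W. Quispel and M.T. Batchelor, J. Phys. A20, 5677 (1987).

[4] V. Pasquier and H. Saleur, Nucl. Phys. B330, 523 (1990).

[5] M. Karowski and A. Zapletal, Nucl. Phys. B419, 567 (1994).

[6] F.C. Alcaraz and Yu.G. Stroganov, cond-mat/0201354, Conjecture 5.

[7] K.K. Kozlowski, Commun. Math. Phys. 357, 1009 (2018); H. Duminil-Copin, K.K. Kozlowski, D. Krachun, I. Manolescu and T. Tikhonovskaia, Commun. Math. Phys. 395, 1383 (2022).

[8] H. Frahm, S. Gehrmann, R.I. Nepomechie and A.L. Retore, arXiv:2509.00610; Z. Ji, G.-L. Li, Y. Qiao, J. Cao and W.-L. Yang, arXiv:2611.01016.

[9] E. Lieb and D. Mattis, J. Math. Phys. 3, 749 (1962); for $SU(n)$, T. Hakobyan, cond-mat/0403587.

[10] C. Destri and H.J. de Vega, Nucl. Phys. B385, 361 (1992); G. Jüttner and M. Karowski, hep-th/9406183.

[11] H. Frahm and S. Gehrmann, arXiv:2111.00850.

[12] M. Jimbo, Lett. Math. Phys. 11, 247 (1986).

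[13] A.P. Isaev and A.N. Kirillov, arXiv:1302.6495.

[14] H. Frahm and A.A. Zvyagin, J. Phys. Condens. Matter 9, 9939 (1997).

[15] B. Nachtergaele, W. Spitzer and S. Starr, math-ph/0308006; B. Nachtergaele, S. Ng and S. Starr, arXiv:1105.5264.

[16] D. Kazhdan and G. Lusztig, Invent. Math. 53, 165 (1979); Proc. Sympos. Pure Math. 36, 185 (1980).

[17] M. Geck, *Kazhdan–Lusztig cells and the Murphy basis*, Proc. London Math. Soc. 93, 635 (2006).

[18] U.G. Rothblum, Linear Algebra Appl. 12, 281 (1975).

[19] H. Wenzl, Invent. Math. 92, 349 (1988).

[20] C.N. Yang and C.P. Yang, Phys. Rev. 150, 321 (1966).

[21] N.G. Lloyd, *Degree Theory*, Cambridge University Press, 1978.

[22] H.J. de Vega and F. Woynarovich, Nucl. Phys. B251, 439 (1985).

[23] E. Mukhin and A. Varchenko, math/0211321.

[24] Z. Bajnok, E. Granet, J.L. Jacobsen and R.I. Nepomechie, *On generalized Q-systems*, JHEP 03, 177 (2020).
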